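\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\e}{\mathrm e}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\conv}{\bf conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\argmin}{arg\,min}

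\title[Optimal metric projections after renorming]{Every convex body is isomorphic to one\\ on which least squares is minimax optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The metric projection of a Gaussian observation onto a convex set, or least squares estimator, can miss the minimax risk by a power of the dimension. We prove that a bounded distortion of the set always removes this loss. For every symmetric convex body $K\subset\R^n$ and every noise level, there is a symmetric convex body $K\subset C\subset 47K$ on which least squares is minimax optimal up to a universal constant. A corresponding statement holds for all compact convex sets, and $47$ cannot be replaced by a number below $2$. For a class of bodies that includes the $\ell_p$ balls with $1<p<2$ and the non-Donsker Sobolev ellipsoids, one equivalent body is optimal at all noise levels at once. The construction prescribes, approximately, the distribution of the supporting vector of $C$ in a random direction.
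\end{abstract}

\maketitle

\section{Introduction}

Write $|\cdot|$ for the Euclidean norm on $\R^n$, $B$ for its unit ball, and $G$ for a random vector with the standard Gaussian law $\gamma_n$. A nonempty compact convex set $C\subset\R^n$ has metric projection, support function and Gaussian width
\[
\Pi_C(y)=\argmin_{x\in C}|y-x|,\qquad h_C(g)=\max_{x\in C}\ip gx,\qquad w(C)=\E\, h_C(G).
\]
Given an observation $Y=\theta+\sigma G$ with $\theta\in C$, the least squares estimator (LSE) of $\theta$ is $\Pi_C(Y)$. We compare its worst-case risk with the minimax risk:
\[
\cR(C,\sigma)=\sup_{\theta\in C}\big\|\Pi_C(\theta+\sigma G)-\theta\big\|_{L^2},\quad
\cM(C,\sigma)=\inf_{\hat\theta}\sup_{\theta\in C}\big\|\hat\theta(\theta+\sigma G)-\theta\big\|_{L^2}.
\]
Here $\|X\|_{L^2}=(\E|X|^2)^{1/2}$. The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide universal constants, and $c$ is a positive universal constant whose value may vary.

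These two risks depend on different features of the set. The minimax risk is determined by local covering numbers (Neykov~\cite{Ney}). The error of the LSE is governed by the maximizer of a penalized local Gaussian width (Chatterjee~\cite{Cha}), and at small scales by the supporting vectors of the set (Pathak~\cite{Pat}). Since the work of Birg\'e and Massart~\cite{BM}, minimum contrast estimators have been known to be suboptimal on some large classes. For convex sets, the ratio $\cR/\cM$ can grow like a power of $n$. This already happens for ellipsoids and for $\ell_p$ balls with $1<p<2$; see~\cite{Zha13,Cha,PN,AJPU}.

In geometric analysis, two symmetric bodies are regarded as isomorphic if each is contained in a bounded multiple of the other. Isomorphic bodies have comparable minimax risks. One may therefore ask whether there are bodies whose geometry forces least squares to fail on \emph{every} isomorphic copy. We show that there are none.

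\subsection{Optimal projections at a given noise level}

Our main result requires no regularity of the set and loses no logarithmic factor.

\begin{theorem}[Optimal renorming]\label{thm:main}
Let $K\subset\R^n$ be nonempty, compact and convex, and let $\sigma>0$. There is a compact convex set $C$ such that
\[
K\subset C\subset K+23(K-K)\qquad\text{and}\qquad \cR(C,\sigma)\lesssim\cM(K,\sigma).
\]
In addition, $C\subset K+c\,\cM(K,\sigma)B$. If $K=-K$, then one can take $C=-C$, and $K\subset C\subset 47K$.
\end{theorem}

Since $\cM(K,\sigma)\leq\cM(C,\sigma)$, the LSE on $C$ is minimax optimal on $C$. It is also minimax optimal on $K$. Thus the minimax rate of every compact convex set is attained by a single metric projection onto a convex set.

The next result complements this in two ways. For a symmetric convex body $K$ with outradius $\rad(K)$, put
\[
\bar r(K,\sigma)=\sup\big\{0\leq r\leq\rad(K):\ \sigma\, w(K\cap rB)\geq r^2\big\}.
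\]
The classical localization argument bounds $\cR(C,\sigma)$ by a multiple of $\bar r(K,\sigma)$ whenever $C\subset 47K$; see~\cite{BM,Cha}.

\begin{proposition}[Lower bounds]\label{prop:lower}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every symmetric convex body $K$ and $\sigma>0$, there is a symmetric convex body $K\subset C\subset2K$ with $\cR(C,\sigma)\gtrsim\bar r(K,\sigma)$.
\item Fix $1\leq\lambda<2$. For all large $n$ there is a symmetric convex body $K\subset\R^n$ such that every convex body $K\subset C\subset\lambda K$ has $\cM(C,1)\leq\sqrt5$ and $\cR(C,1)\gtrsim(2-\lambda)n^{1/5}$.
\end{enumerate}
\end{proposition}

Both extremes of the risk over isomorphic copies are therefore determined. For every symmetric convex body $K$,
\[
\inf_{K\subset C\subset47K}\cR(C,\sigma)\simeq\cM(K,\sigma),\qquad
\sup_{K\subset C\subset47K}\cR(C,\sigma)\simeq\bar r(K,\sigma).
\]

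\subsection{One projection for all noise levels}

The set in Theorem~\ref{thm:main} depends on $\sigma$. This can be avoided when a small part of $K-K$ carries a fixed proportion of its width. Let $N(K,r)$ be the least number of closed balls of radius $r$ that cover $K$, and let $e_j(K)=\inf\{r:N(K,r)\leq2^j\}$ for integers $j\geq0$.

\begin{theorem}[Simultaneous bound]\label{thm:all}
Let $K$ be a compact convex set with more than one point. For $r>0$, put $Z=(K-K)\cap rB$ and $A=w(K-K)/w(Z)$. There is a compact convex set $K\subset C\subset K+65AZ$, symmetric if $K$ is, such that
\[
\cR(C,\sigma)\lesssim\min\Big\{\sigma\sqrt n,\ Ar+\inf_{j\geq0}\big(\sigma\sqrt j+e_j(K)\big)\Big\}\quad\text{for all }\sigma>0.
\]
\end{theorem}

\begin{corollary}[Optimal renorming at all noise levels]\label{cor:all}
Let $K\subset\R^n$ be a symmetric convex body such that, for some $D\geq1$,
\[
e_j(K)\leq D\,e_{2j}(K)\quad(1\leq j\leq n),\qquad w(K)\leq D\sqrt n\,e_n(K).
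\]
There is a symmetric convex body $K\subset C\subset cD^2K$ such that $\cR(C,\sigma)\lesssim D^3\cM(K,\sigma)$ for every $\sigma>0$.
\end{corollary}

By Sch\"utt's entropy estimates~\cite{Sch}, the hypothesis holds for $B_p^n$, $1<p<2$, with $D$ depending only on $p$. By Dudley's inequality, it also holds whenever $e_j(K)$ is comparable to $j^{-\alpha}$ for $1\leq j\leq2n$, with $0<\alpha<1/2$ fixed. This is the polynomial non-Donsker regime, and it includes the ellipsoids with semiaxes $i^{-\alpha}$. In each case, least squares over the ball of an equivalent norm is minimax optimal, with no tuning and no knowledge of $\sigma$.

\begin{remark}[Comparison with earlier work]
Prasadan and Neykov~\cite{PN} give criteria, in terms of local widths, for the LSE on a given set to be optimal. Kur, Putterman and Rakhlin~\cite{KPR} show that its variance is at most of minimax order, so any failure is due to bias. The general optimal estimators in~\cite{Ney,PZ} search over packings or coverings, which are not convex.

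The closest earlier construction is Zhang's projected nearest neighbor estimator~\cite{Zha13}. For convex $K$, it is the projection onto a cylinder $K+E$, where $E$ is a subspace. Zhang~\cite{Zha26} recently proved that, for polytopes with $p$ vertices, the best cylinder loses a factor of exact order $(\log p/\log\log p)^{1/3}$ in squared risk in the worst case. Cylinders therefore cannot give Theorem~\ref{thm:main}. To our knowledge, it was not known whether an optimal convex set always exists, even with unbounded distortion.
\end{remark}

\begin{remark}[Idea of the proof]
Suppose that, with probability at least $\e^{-k}$, the supporting vector of $C$ in direction $G$ lies within distance $r$ of $\theta$. By concentration, $G$ is then typically within $O(\sqrt k)$ of a normal to $C$ at a point near $\theta$. The LSE at $\theta$ consequently has error $O(r+\sigma\sqrt k)$. We arrange this at all points $t$ of a net by replacing $t$ with a small convex set $t+a_tZ$ and solving for the sizes $a_t$. A net of $K$ may be too large for this purpose. We first remove a subspace whose dimension is of the order of the local entropy, after which a net of the right size exists.
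\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} gathers facts about projections, Gaussian measure and coverings. Theorems~\ref{thm:main} and~\ref{thm:all} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:upper}, and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}. Section~\ref{sec:remarks} records a formula for the minimax risk and the limitations of our results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P_E$ is the orthogonal projection onto a subspace $E$, and $B(x,r)=x+rB$.

\subsection{Approximate normals}

Metric projections are $1$-Lipschitz. Hence $\cR(C,\sigma)\leq\sigma\sqrt n$, and the error $|\Pi_C(\theta+\sigma\xi)-\theta|$ is $2$-Lipschitz in $\theta$ and $\sigma$-Lipschitz in $\xi$.

\begin{lemma}\label{lem:normal}
Let $C$ be compact and convex, and let $x\in C$. For all $\theta,\xi,g\in\R^n$ and $\sigma>0$,
\[
|\Pi_C(\theta+\sigma\xi)-\theta|\leq2|x-\theta|+\sigma|\xi-g|+\sqrt{\sigma\big(h_C(g)-\ip gx\big)}.
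\]
\end{lemma}

\begin{proof}
Let $y=\Pi_C(x+\sigma g)$. The inequality $\ip{x+\sigma g-y}{x-y}\leq0$ gives $|y-x|^2\leq\sigma\ip g{y-x}\leq\sigma(h_C(g)-\ip gx)$. Also, $|\Pi_C(\theta+\sigma\xi)-y|\leq|\theta-x|+\sigma|\xi-g|$. Now use the triangle inequality.
\end{proof}

\subsection{Gaussian estimates}

We use the Poincar\'e inequality $\operatorname{Var}f(G)\leq\|f\|_{\rm Lip}^2$ and the usual bounds on the maximum of finitely many Gaussian variables. Talagrand's inequality~\cite{Tal} states that $W_2^2(\nu,\gamma_n)\leq2\,\mathrm{KL}(\nu\,\|\,\gamma_n)$. Applied to $\gamma_n$ conditioned on a Borel set $\Omega$ of positive measure, it yields
\begin{equation}\label{eq:dist}
\|\dist(G,\Omega)\|_{L^2}\leq\sqrt{2\log(1/\gamma_n(\Omega))}.
\end{equation}
For a symmetric compact convex set $Z\neq\{0\}$, we also have
\begin{equation}\label{eq:small}
\P\{h_Z(G)\leq w(Z)/16\}\leq1/4.
\end{equation}
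If $w(Z)\geq4\rad(Z)$, this follows from the Poincar\'e and Chebyshev inequalities. Otherwise it follows from $h_Z(G)\geq\rad(Z)|\ip Gu|$, which holds for a suitable unit vector $u$.

\subsection{Prescribing the law of a maximizer}

The next lemma is the standard variational argument of semidiscrete optimal transport; see, for example,~\cite{AHA}.

\begin{lemma}\label{lem:weights}
Let $T$ be finite, let $(X_t)_{t\in T}$ be integrable random variables, and let $p$ be a probability vector on $T$ with positive entries. There is $a\in\R^T$ with $\min_ta_t=1$ and
\[
\P\Big\{X_t+a_t=\max_{s\in T}(X_s+a_s)\Big\}\geq p_t\quad\text{for all }t\in T.
\]
If $T=-T$, $p_t=p_{-t}$, and $(X_{-t})_t$ has the law of $(X_t)_t$, then one can take $a_t=a_{-t}$.
\end{lemma}

\begin{proof}
The convex function $f(a)=\E\max_s(X_s+a_s)-\sum_sp_sa_s$ is unchanged when a constant is added to every coordinate. It satisfies
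\[
f(a)\geq\E\min_sX_s+(\min_sp_s)(\max_sa_s-\min_sa_s),
\]
so it attains its minimum. At a minimizer, the right derivative in $a_t$ is nonnegative, which is the desired inequality. In the symmetric case, average a minimizer with its reflection. Finally, add a constant so that $\min_ta_t=1$.
\end{proof}

\begin{lemma}\label{lem:denoiser}
For finite nonempty $T\subset\R^n$ and $\tau>0$, there is a $1$-Lipschitz map $\Psi\colon\R^n\to\R^n$ such that
\[
\|\Psi(x+\tau G)-x\|_{L^2}\leq2\dist(x,T)+\tau\sqrt{2\log|T|}\quad\text{for all }x\in\R^n.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:weights} with $X_t=\ip Gt$ and uniform $p$. Put $\varphi(g)=\max_t(\ip gt+a_t)$, and let $\Omega_t$ be the set of $g$ at which $t$ attains this maximum. Then $\gamma_n(\Omega_t)\geq1/|T|$. Let $\Psi$ be the proximal map of $\tau\varphi^*$, where $\varphi^*$ is the convex conjugate. This map is $1$-Lipschitz, and $\Psi(t+\tau g)=t$ whenever $t\in\partial\varphi(g)$, in particular for $g\in\Omega_t$. Hence
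\[
|\Psi(x+\tau G)-x|\leq2|x-t|+\tau\dist(G,\Omega_t).
\]
Take $t$ nearest to $x$ and apply~\eqref{eq:dist}.
\end{proof}

\subsection{Coverings and the minimax risk}

A set is \emph{$s$-separated} if distinct points are at distance greater than $s$. A maximal $s$-separated subset gives a cover by balls of radius $s$.

\begin{definition}
A set $K$ is \emph{$(k,\varepsilon)$-doubling} if $N(K\cap B(x,2r),r)\leq\e^k$ for all $x\in\R^n$ and $r\geq\varepsilon$.
\end{definition}

By iteration, such a set satisfies $N(K\cap B(x,2^jr),r)\leq\e^{jk}$ for $r\geq\varepsilon$. We use Fano's inequality in the following form. If $K$ contains $N\geq2$ points at mutual distance at least $\delta$, all in a ball of radius $R$, then
\begin{equation}\label{eq:fano}
\cM(K,\sigma)^2\geq\frac{\delta^2}4\Big(1-\frac{R^2/(2\sigma^2)+\log2}{\log N}\Big).
\end{equation}
The following consequence is well known; see~\cite{YB,Ney}.

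\begin{lemma}\label{lem:fano}
Let $K$ be compact and convex with more than one point, and write $\cM=\cM(K,\sigma)$. Then $\cM\gtrsim\min\{\sigma,\diam K\}$, and $K$ is $(k,3\cM)$-doubling with $k=144\cM^2/\sigma^2+2$.
\end{lemma}

\begin{proof}
For the first claim, apply~\eqref{eq:fano} to three collinear points with $\delta=R=\frac12\min\{\sigma,\diam K\}$. For the second, put $\varepsilon=3\cM$. For $x\in K$, an $\varepsilon$-separated subset of $K\cap B(x,4\varepsilon)$ has at most $\e^k$ points, since otherwise~\eqref{eq:fano} gives $\cM^2\geq\varepsilon^2/8>\cM^2$. Contracting toward $x$ gives the same bound with any $r\geq\varepsilon$ in place of $\varepsilon$. Every ball of radius $2r$ that meets $K$ lies in $B(x,4r)$ for some $x\in K$.
\end{proof}

\section{Proofs of upper bounds}\label{sec:upper}

We begin with a covering theorem, which supplies a net of the correct size. We then thicken the points of the net.

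\subsection{Covering a convex set modulo a subspace}

\begin{theorem}\label{thm:cover}
Let $K$ be nonempty, compact, convex and $(k,\varepsilon)$-doubling, with $k\geq1$. There are a subspace $E$ and a finite set $T\subset K$ such that
\[
\dim E\lesssim k,\qquad\log|T|\lesssim k,\qquad K\subset T+E+c\varepsilon B.
\]
\end{theorem}

Iterating the doubling condition gives a net with $\log|T|\lesssim k\log(2+\diam K/\varepsilon)$. The subspace removes the logarithm. The statement is in the spirit of the weak polynomial Freiman--Ruzsa theorem~\cite{GGMT} and of Hochman's inverse theorem in fixed dimension~\cite{Hoc}, although the proof uses neither.

We need three lemmas. The part of the first that concerns projections is a version of~\cite[Lemma~1]{Zha26}; related counting arguments appear in~\cite{AMS}.

\begin{lemma}\label{lem:quotient}
If a compact convex set $K$ is $(k,\varepsilon)$-doubling, then $P(K-K)$ is $(ck,c\varepsilon)$-doubling for every orthogonal projection $P$.
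\end{lemma}

\begin{proof}
For a symmetric convex set $L$, it suffices to bound the size of $s$-separated subsets of $L\cap4sB$ for $s\geq c\varepsilon$. Indeed, if the points $x_i\in L\cap B(x,2r)$ are $r$-separated, then the points $(x_i-x_1)/2$ form such a subset with $s=r/2$.

First take $L=K-K$ and $s\geq8\varepsilon$. Let $d_i=u_i-v_i$, $i\leq N$, be $s$-separated, where $u_i,v_i\in K$ and $|d_i|\leq4s$. Let $S$ be a maximal $s$-separated subset of $K$. The points $(v_i+y)/2$, for $i\leq N$ and $y\in S$, lie in $K$. So some ball $B(x,s)$ contains the points of at least $N$ pairs $(i,y)$. For fixed $i$, the corresponding $y$ lie in a ball of radius $2s$, so there are at most $\e^{2k}$ of them. Thus at least $N\e^{-2k}$ indices $i$ occur.

For each such index, choose a corresponding $y$. Both $(u_i+y)/2$ and $(v_i+y)/2$ lie in $K\cap B(x,3s)$, which is covered by at most $\e^{5k}$ balls of radius $s/8$. Two indices with the same ordered pair of balls would satisfy $|d_i-d_j|\leq s$. Therefore $N\leq\e^{12k}$, and $L$ is $(k',\varepsilon')$-doubling with $k'=12k$ and $\varepsilon'=16\varepsilon$.

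Now let $s\geq128\varepsilon'$. Suppose that $x_1,\dots,x_N\in L$ have $s$-separated projections $Px_i\in4sB$. Put $L_0=\{x\in L:|Px|\leq s/4\}$, and let $S$ be a maximal $s$-separated subset of $L_0$. Since $x_i\in16L_0$, the $N|S|$ points $(x_i+y)/17$, $y\in S$, lie in $L_0$. They are $s/34$-separated: for different indices $i$, compare their projections. On the other hand, $L_0$ is covered by at most $\e^{7k'}|S|$ balls of radius $s/128$. Hence $N\leq\e^{7k'}$.
\end{proof}

The second lemma is the main step. A nonexpansive map that nearly fixes a long segment must have a derivative that nearly fixes the direction of the segment. If the map also suppresses Gaussian noise, its derivative has few large singular values.

\begin{lemma}\label{lem:tangent}
Let $Q\subset\rho B$ be a compact convex set containing $0$, and let $\log N(Q,1)\leq H$ with $H\geq1$. Let $\pi$ be a finitely supported probability measure on $Q$, and let $m\geq1$ be an integer. There is a subspace $F$ with $\dim F\leq256H$ and
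\[
\pi\big\{\theta:\dist(\theta,F)^2\leq88\,m\rho\big\}\geq\tfrac14\e^{-3H/m}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the set of centers of a minimal cover of $Q$ by unit balls, and put $\tau=H^{-1/2}$. Lemma~\ref{lem:denoiser}, at noise level $\sqrt2\tau$, gives a $1$-Lipschitz map $\Psi$ with
\begin{equation}\label{eq:four}
\|\Psi(x+\sqrt2\tau G)-x\|_{L^2}\leq4\quad\text{for }x\in Q.
\end{equation}
Define the smooth $1$-Lipschitz maps $\Psi_1(y)=\E\,\Psi(y+\tau G)$ and $\Psi_2(x)=\E\,\Psi_1(x+\tau G)$. By~\eqref{eq:four}, $|\Psi_2(x)-x|\leq4$ on $Q$.

Let $J(y)$ be the derivative of $\Psi_1$ at $y$. For any $x$,
\[
J(y)=\tau^{-1}\E\big[(\Psi(y+\tau G)-x)G^{\mathsf T}\big].
\]
Bessel's inequality gives $\|J(y)\|_{\rm HS}^2\leq\tau^{-2}\E|\Psi(y+\tau G)-x|^2$. Let $F(y)$ be the span of the right singular vectors of $J(y)$ with singular value greater than $1/2$. Then $\dim F(y)\leq4\|J(y)\|_{\rm HS}^2$, so~\eqref{eq:four} implies
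\begin{equation}\label{eq:rank}
\E\dim F(x+\tau G)\leq64H\quad\text{for }x\in Q.
\end{equation}
Since $\|J(y)\|_{\rm op}\leq1$, every vector $v$ satisfies
\begin{equation}\label{eq:angle}
\ip v{J(y)v}\leq\tfrac12|v|^2+\tfrac12|J(y)v|^2\leq|v|^2-\tfrac38\dist(v,F(y))^2.
\end{equation}

Draw $\theta_1,\dots,\theta_m$ from $\pi$ and $U_1,\dots,U_m$ uniformly from $[0,1]$, independently of each other and of $G$. Put
\[
X=\frac1m\sum_{i=1}^mU_i\theta_i,\qquad X'=X-\frac{U_1\theta_1}m,\qquad Y=X+\tau G.
\]
The points $X$, $X'$ and $X'+\theta_1/m$ lie in $Q$. Integrating over $G$ and then over $U_1$ gives
\[
\E\big[J(Y)\theta_1\mid\theta_1,X'\big]=m\big(\Psi_2(X'+\theta_1/m)-\Psi_2(X')\big).
\]
The right side is within $8m$ of $\theta_1$. As $|\theta_1|\leq\rho$, inequality~\eqref{eq:angle} yields $\E\dist(\theta_1,F(Y))^2\leq22m\rho$. By~\eqref{eq:rank} and Markov's inequality, the pair $(\theta_1,Y)$ belongs with probability at least $1/2$ to the Borel set
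\[
\mathcal A=\big\{(\theta,y):\dist(\theta,F(y))^2\leq88m\rho,\ \dim F(y)\leq256H\big\}.
\]

It remains to remove the dependence between $\theta_1$ and $Y$. Write $I$ for mutual information, and let $t(X)$ be a point of $T$ nearest to $X$. Comparing $N(X,\tau^2I_n)$ with $N(t(X),\tau^2I_n)$ gives
\[
I(X;Y)\leq\log|T|+I(X;Y\mid t(X))\leq H+\frac1{2\tau^2}=\frac{3H}2.
\]
By independence, symmetry and data processing,
\[
m\,I(\theta_1;Y)\leq I(\theta_1,\dots,\theta_m;Y)\leq I(X;Y).
\]
Let $q$ be the measure of $\mathcal A$ under the product of the laws of $\theta_1$ and $Y$. Data processing for the indicator of $\mathcal A$ gives $I(\theta_1;Y)\geq\frac12\log(1/q)-\log2$. Hence $q\geq\frac14\e^{-3H/m}$. By Fubini's theorem, some $F=F(y)$ has the required properties.
\end{proof}

The third lemma reduces the dimension of the subspace. It uses Pisier's regular $M$-ellipsoid theorem~\cite[Chapter~7]{Pis}. There is a universal $c_0\geq1$ such that every symmetric convex body $V\subset\R^d$ has a centered ellipsoid $\cE$ with the following property. For all $t\geq1$, at most $\exp(c_0d/t)$ translates of $t\cE$ cover $V$, and at most $\exp(c_0d/t)$ translates of $tV$ cover $\cE$.

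\begin{lemma}\label{lem:reduce}
Let $1\leq k\leq d$ and $t\geq1$. Let $V$ be a symmetric compact convex set of dimension at most $d$ that is $(k,1)$-doubling. There is a subspace $E'$ with $\dim E'\leq3k$ such that at most $\exp(c_0d/t)$ translates of $E'+2c_0t(d/k)B$ cover $V$.
\end{lemma}

\begin{proof}
Put $j=\lceil3k\rceil$ and $s=c_0d/k$. We may assume that $\dim V\geq j$. Let $\cE$ be Pisier's ellipsoid in the span of $V$, and let $b$ be its $j$th largest semiaxis. Then $\cE$ contains a $j$-dimensional ball of radius $b$, which is covered by at most $\e^k$ translates of $sV$.

Suppose that $b\geq2s$. By doubling, the part of this ball in each translate is covered by at most $\e^k$ balls of radius $b/2$. Comparing $j$-dimensional volumes gives $2^j\leq\e^{2k}$, which is false. Hence $b<2s$. So $\cE\subset E'+2sB$, where $E'$ is spanned by the $j-1$ longest axes. Now cover $V$ by translates of $t\cE$.
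\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $L=K-K$. By Lemma~\ref{lem:quotient}, after rescaling and multiplying $k$ by a universal constant, we may assume that $L$ and all its orthogonal projections are $(k,1)$-doubling. Fix a maximal $4$-separated set $S\subset L$. Let $\mu(\rho)$ be the largest fraction of $S$ contained in a set $x+E+\rho B$ with $\dim E\leq3k$. We show that $\mu(\rho_0)\geq\e^{-ck}$ for a universal $\rho_0$, and then deduce the covering.

\smallskip\noindent\emph{Step 1: $\mu(8k)=1$.}
We use a maximal volume argument, as in~\cite{Zha13}. Put $j=\lceil3k\rceil\leq4k$. We may assume that $\dim L\geq j$. Choose $x_1,\dots,x_j\in L$ spanning a parallelepiped of maximal $j$-dimensional volume. Let $b_i$ be the distance from $x_i$ to the span $E_i$ of the other vectors, and let $b=\min_ib_i$. By maximality, $L\subset E_i+b_iB$ for every $i$.

If $x=\sum_i\alpha_ix_i$, then $|\alpha_i|\leq|x|/b$. Hence $\conv\{\pm x_i\}\subset L$ contains a $j$-dimensional ball of radius $b/j$. Since $2^j>\e^k$, doubling forces $b/j<2$. Thus $b<8k$.

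\smallskip\noindent\emph{Step 2: improving the radius.}
We claim that, for a universal $\rho_0\geq256$,
\begin{equation}\label{eq:improve}
\mu(\rho^{7/8})\geq\tfrac14\exp(-ck\rho^{-1/4})\,\mu(\rho)\quad\text{for all }\rho\geq\rho_0.
\end{equation}
Let $S_0=S\cap(x+E+\rho B)$ attain $\mu(\rho)$. Fix $y_0\in S_0$ and write $P=P_{E^\perp}$. For $y$ uniform in $S_0$, the vector $P(y-y_0)/2$ lies in $Q=PL\cap\rho B$. Apply Lemma~\ref{lem:tangent} to its law, with $H=k\lceil\log_2\rho\rceil$ and $m=\lceil\sqrt\rho\,\rceil$, and put $F'=E+F$. Then $\dim F'\lesssim k\log\rho$, and
\begin{equation}\label{eq:near}
\dist(y-y_0,F')\lesssim\rho^{3/4}
\end{equation}
for a fraction at least $\frac14\exp(-ck\rho^{-1/2}\log\rho)$ of the points $y\in S_0$.

Next apply Lemma~\ref{lem:reduce} to $V=P_{F'}L$, with $d=ck\log\rho$ and $t=\sqrt\rho$. Among the points satisfying~\eqref{eq:near}, a fraction at least $\exp(-ck\rho^{-1/2}\log\rho)$ have $P_{F'}y$ in a single translate of $E'+c\sqrt\rho\,(\log\rho)B$. By~\eqref{eq:near}, these points $y$ lie in a single translate of $E'+c\rho^{3/4}B$. We have $\dim E'\leq3k$, and $c\rho^{3/4}\leq\rho^{7/8}$ if $\rho_0$ is large. This proves~\eqref{eq:improve}.

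Start from $\rho=8k$ and apply~\eqref{eq:improve} until $\rho<\rho_0$. Each application at least halves $\rho$. So there are $O(k)$ applications, and the values of $\rho^{-1/4}$ have bounded sum. It follows that $\mu(\rho_0)\geq\e^{-ck}$.

\smallskip\noindent\emph{Step 3: covering.}
We conclude with Ruzsa's covering argument. Let $S_1=S\cap(x+E+\rho_0B)$ attain $\mu(\rho_0)$, and write $P=P_{E^\perp}$. Choose $y_1,\dots,y_N\in L$ whose projections form a maximal $(2\rho_0+4)$-separated subset of $PL$. The $N|S_1|$ points $(y_i+y)/2$, $y\in S_1$, lie in $L$ and are $2$-separated. Since $N(L,1)\leq\e^{2k}|S|$, we obtain $N\leq\e^{2k}/\mu(\rho_0)\leq\e^{ck}$.

The set $PK$ lies in a translate of $PL$, so it is covered by $N$ balls of radius $2\rho_0+4$. For each of these balls that meets $PK$, choose a point of $K$ whose projection lies in it. These points form a set $T$ with $K\subset T+E+(4\rho_0+8)B$.
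\end{proof}

\subsection{Thickening a finite set}

The next proposition enlarges each point of a finite set so that it supports the convex hull with at least a prescribed probability.

\begin{proposition}\label{prop:thick}
Let $T\subset\R^n$ be finite, let $p$ be a probability vector on $T$ with positive entries, and let $Z$ be a symmetric compact convex set. Let $\Omega$ be a Borel set with $\gamma_n(\Omega)\geq1/2$. Let $\psi\colon\Omega\to\R^n$ be a Borel map such that
\[
h_Z(g)>0\quad\text{and}\quad h_{T-T}(g)\leq\Lambda\,h_Z(g)\qquad\text{for all }g\in\psi(\Omega).
\]
There are numbers $a_t\in[1,1+\Lambda]$ and Borel sets $\Omega_t\subset\Omega$ with $\gamma_n(\Omega_t)\geq p_t/2$ such that $C_0=\conv\bigcup_{t\in T}(t+a_tZ)$ satisfies
\[
h_{C_0}(g)=\ip gt+a_th_Z(g)\quad\text{for all }t\in T\text{ and }g\in\psi(\Omega_t).
\]
If $T$, $p$ and $\Omega$ are symmetric and $\psi$ is odd, then $C_0$ can be taken symmetric.
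\end{proposition}

\begin{proof}
Let $\bar t$ be the average of the points of $T$. On $\Omega$, equipped with the conditioned Gaussian measure, define
\[
X_t(\xi)=\frac{\ip{\psi(\xi)}{t-\bar t}}{h_Z(\psi(\xi))}.
\]
Then $|X_t|\leq\Lambda$ and $X_t-X_s\leq\Lambda$. Take $a$ from Lemma~\ref{lem:weights}, and let $\Omega_t$ be the set on which $t$ maximizes $X_s+a_s$. Since $\Omega_t$ is nonempty, $a_s-a_t\leq\Lambda$ for all $s$ and $t$. Hence $a_t\in[1,1+\Lambda]$. The formula for $h_{C_0}$ follows from $h_{C_0}(g)=\max_s(\ip gs+a_sh_Z(g))$. The last assertion follows from the symmetric case of Lemma~\ref{lem:weights}.
\end{proof}

\subsection{Upper bound at a given noise level}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cM=\cM(K,\sigma)$. If $\diam K\leq\sigma$, take $C=K$. Then $\cR(K,\sigma)\leq\diam K\lesssim\cM$ by Lemma~\ref{lem:fano}.

Otherwise $\sigma\lesssim\cM$. Lemma~\ref{lem:fano} and Theorem~\ref{thm:cover} provide $k\geq1$, $r>0$, a subspace $E$ and a set $T\subset K$ with
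\begin{equation}\label{eq:setup}
K\subset T+E+rB,\qquad\dim E\leq k,\qquad|T|\leq\e^k,\qquad r+\sigma\sqrt k\lesssim\cM.
\end{equation}
If $K$ is symmetric, we take $T$ symmetric, and every convex set constructed below is then symmetric. Write $P=P_{E^\perp}$.

\smallskip\noindent\emph{Step 1: a decomposition inside a multiple of $K-K$.}
Put $Q_0=(K-K)\cap(E+rB)$, so that $K\subset T+Q_0$. The symmetric convex set $V=P_EQ_0$ has a $\frac12$-net in its own norm with at most $5^k$ points, and the convex hull of such a net contains $V/2$. Lifting the net and symmetrizing gives a symmetric set $S\subset Q_0$ with $|S|\leq\e^{3k}$ and $V\subset2\conv(P_ES)$. Define
\[
Q=2\conv S,\qquad Z=3Q_0\cap E^\perp.
\]
For each $x\in Q_0$ there is $q\in Q$ with $P_Eq=P_Ex$, and then $x-q\in Z$. Thus
\begin{equation}\label{eq:pieces}
\begin{gathered}
Q_0\subset Q+Z,\qquad Q\subset2(K-K),\qquad PQ\subset2rB,\\
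Z\subset3(K-K)\cap3rB.
\end{gathered}
\end{equation}

Let $\mathcal U\subset B$ consist of the vectors $Pq/r$, for $q\in S$, and the vectors $P(t-t')/|P(t-t')|$, for $t,t'\in T$ with $Pt\neq Pt'$. Then $|\mathcal U|\leq\e^{4k}$. The function $U(\xi)=\max_{u\in\mathcal U}|\ip\xi u|$ therefore satisfies
\[
\|U(G)\|_{L^2}\lesssim\sqrt k,\qquad\P\{U(G)>4\sqrt k\}\leq2\e^{-4k}\leq1/4.
\]
Each $x\in K-K$ can be written as $x=t-t'+2x_0$ with $t,t'\in T$ and $x_0\in Q_0\subset Q+Z$. Here $|P(t-t')|\leq|Px|+2r$. Since $h_Q(P\xi)\leq2rU(\xi)$, we get
\begin{equation}\label{eq:key}
\ip{P\xi}x\leq U(\xi)\big(|Px|+6r\big)+2h_Z(\xi)\quad\text{for all }\xi\in\R^n,\ x\in K-K.
\end{equation}
We distinguish two cases according to the size of $W=w(Z)$.

\smallskip\noindent\emph{Step 2: the case $W\leq36r\sqrt k$.}
Take $C=K$. For $\theta\in K$, the error $\Delta=\Pi_K(\theta+\sigma G)-\theta$ lies in $K-K$ and satisfies $|\Delta|^2\leq\sigma\ip G\Delta$. By~\eqref{eq:key},
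\[
|\Delta|^2\leq\sigma\big(|P_EG|+U(G)\big)|\Delta|+6\sigma rU(G)+2\sigma h_Z(G).
\]
Hence $\E|\Delta|^2\lesssim\sigma^2k+\sigma r\sqrt k\lesssim\cM^2$, and the theorem holds in this case.

\smallskip\noindent\emph{Step 3: the construction when $W>36r\sqrt k$.}
The function $h_Z$ is $3r$-Lipschitz. By the Poincar\'e and Chebyshev inequalities, the set
\[
\Omega=\big\{\xi:U(\xi)\leq4\sqrt k,\ |h_Z(\xi)-W|\leq6r\big\}
\]
has $\gamma_n(\Omega)\geq1/2$. For $\xi\in\Omega$ and $x\in K-K$, inequality~\eqref{eq:key} gives $\ip{P\xi}x\leq4\sqrt k\,|Px|+3W$. Equivalently,
\[
\max_{x\in K-K}\ \min_{v\in E^\perp,\ |v|\leq4\sqrt k}\ip{P\xi-v}x\leq3W.
\]
By the minimax theorem for compact convex sets, $P\xi$ is within $4\sqrt k$ of the closed convex set
\[
\Gamma=\{g\in E^\perp:h_{K-K}(g)\leq3W\}.
\]
Define $\psi(\xi)=\Pi_\Gamma(P\xi)$. For $\xi\in\Omega$ and $g=\psi(\xi)$, the inclusions~\eqref{eq:pieces} and $Z\subset E^\perp$ give
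\begin{equation}\label{eq:flat}
\begin{gathered}
|g-P\xi|\leq4\sqrt k,\qquad h_Q(g)\leq2rU(\xi)+8r\sqrt k\leq16r\sqrt k,\\
h_Z(g)\geq W-6r-12r\sqrt k\geq W/2.
\end{gathered}
\end{equation}
In particular, $h_{T-T}(g)\leq3W\leq6h_Z(g)$. Apply Proposition~\ref{prop:thick} with $\Lambda=6$ and uniform $p$, and put $C_1=C_0+Q$. By~\eqref{eq:pieces},
\[
K\subset T+Z+Q\subset C_1\subset K+7Z+Q\subset K+23(K-K).
\]

Fix $\theta\in K$, and write $\theta=t+q+z$ with $t\in T$, $q\in Q$ and $z\in Z$. For $\xi\in\Omega_t$, let $g=\psi(\xi)$ and choose $z_g\in Z$ with $\ip g{z_g}=h_Z(g)$. The point $x=t+q+a_tz_g$ lies in $C_1$. By Proposition~\ref{prop:thick} and~\eqref{eq:flat},
\[
|x-\theta|\leq24r,\qquad h_{C_1}(g)-\ip gx=h_Q(g)-\ip gq\leq32r\sqrt k.
\]
Moreover, $|G-g|\leq|P_EG|+|G-\xi|+4\sqrt k$. Apply Lemma~\ref{lem:normal} and take the infimum over $\xi\in\Omega_t$ to obtain
\[
|\Pi_{C_1}(\theta+\sigma G)-\theta|\leq48r+\sigma\big(|P_EG|+\dist(G,\Omega_t)+4\sqrt k\big)+\big(32\sigma r\sqrt k\big)^{1/2}.
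\]
Since $\gamma_n(\Omega_t)\geq\e^{-k}/2$, estimates~\eqref{eq:dist} and~\eqref{eq:setup} yield
\[
b:=\sup_{\theta\in K}\|\Pi_{C_1}(\theta+\sigma G)-\theta\|_{L^2}\lesssim r+\sigma\sqrt k\lesssim\cM.
\]

\smallskip\noindent\emph{Step 4: trimming.}
It remains to control the risk at points outside $K$. Put $\rho=2b+\sigma\lesssim\cM$ and $C=C_1\cap(K+\rho B)$. This set satisfies the required inclusions. For $\theta\in K$, let $f(G)=|\Pi_C(\theta+\sigma G)-\theta|$.

With probability at least $3/4$, the point $\Pi_{C_1}(\theta+\sigma G)$ is within $\rho$ of $\theta$. On this event it lies in $C$, so it equals $\Pi_C(\theta+\sigma G)$, and $f(G)\leq\rho$. Since $\operatorname{Var}f(G)\leq\sigma^2$, we also have $f(G)\geq\E f(G)-2\sigma$ with probability at least $3/4$. Therefore $\E f(G)\leq\rho+2\sigma$ and $\|f(G)\|_{L^2}\leq\rho+3\sigma$. Every point of $C$ is within $\rho$ of $K$, and the error is $2$-Lipschitz in $\theta$. We conclude that $\cR(C,\sigma)\leq3\rho+3\sigma\lesssim\cM$.
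\end{proof}

\subsection{Upper bound at all noise levels}

Here we apply Proposition~\ref{prop:thick} to nets at many scales at once. Write $e_j=e_j(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose $J\geq1$ with $2e_J\leq r$. For $1\leq j\leq J$, choose $T_j\subset K$ with $K\subset T_j+2e_jB$ and $|T_j|\leq2^{j+1}$, symmetric if $K$ is. Put $T=\bigcup_jT_j$, and let $p_t$ be proportional to $\sum_j4^{-j}\mathbf 1\{t\in T_j\}$. Then $p_t\geq4^{-j}/2$ for $t\in T_j$.

By Markov's inequality and~\eqref{eq:small}, the set
\[
\Omega=\big\{g:h_{K-K}(g)\leq4w(K-K),\ h_Z(g)>w(Z)/16\big\}
\]
has measure at least $1/2$. Apply Proposition~\ref{prop:thick} with $\psi$ the identity and $\Lambda=64A$, and take $C=C_0$. As $A\geq1$, we have $K\subset T_J+Z\subset C\subset K+65AZ$.

Fix $\theta\in C$ and $1\leq j\leq J$. Some $t\in T_j$ satisfies $|\theta-t|\leq2e_j+65Ar$. For each $g\in\Omega_t$ there is $x\in t+a_tZ$ with $h_C(g)=\ip gx$. By Lemma~\ref{lem:normal} and~\eqref{eq:dist},
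\[
\|\Pi_C(\theta+\sigma G)-\theta\|_{L^2}\leq4e_j+260Ar+\sigma\|\dist(G,\Omega_t)\|_{L^2}\lesssim e_j+Ar+\sigma\sqrt j.
\]
For $j>J$, the same bound follows from the case $j=J$, because $e_J\leq r/2$. For $j=0$, use $\cR(C,\sigma)\leq\diam C\lesssim e_0+Ar$. The bound $\sigma\sqrt n$ holds for every convex set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $1\leq j\leq n$. The body $K$ is covered by $2^j$ balls of radius $e_j$, but not by $2^{2j}$ balls of radius $e_{2j}/2$. So some ball of radius $e_j$ contains an $e_j/(2D)$-separated set $S_j\subset K$ with $|S_j|\geq2^j+1$. Contract $S_j$ toward the origin by the factor $\min\{1,\sigma\sqrt j/(4e_j)\}$ and apply~\eqref{eq:fano}. This gives
\[
D\,\cM(K,\sigma)\gtrsim\eta:=\max_{1\leq j\leq n}\min\{\sigma\sqrt j,e_j\}.
\]

Apply Theorem~\ref{thm:all} with $r=2e_n$. The set $Z$ contains a translate of $S_n$, so Sudakov's inequality gives $w(Z)\gtrsim\sqrt n\,e_n/D$. Hence $A\lesssim D^2$, and $C\subset cD^2K$.

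It remains to check that $\cR(C,\sigma)\lesssim D^2\eta$. If $\sigma\sqrt n\leq e_n$, then $\cR(C,\sigma)\leq\sigma\sqrt n\leq\eta$. Otherwise let $j\geq1$ be the least index with $\sigma\sqrt j>e_j$. Then $e_n\leq e_j\leq\eta$, so $Ar\lesssim D^2\eta$. If $j\geq2$, then $\sigma\sqrt j\leq\sqrt2\,\sigma\sqrt{j-1}\leq\sqrt2\,\eta$, and we use the index $j$ in Theorem~\ref{thm:all}. If $j=1$, we use the index $0$, noting that $e_0\leq\diam K\leq4e_1$ by convexity.
\end{proof}

\section{Proofs of lower bounds}\label{sec:lower}

Both parts use a sharp vertex placed above a set of large width. Examples of this kind appear in~\cite{PN,Pat}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}(i)]
Put $r=\bar r(K,\sigma)$ and $\rho=\rad(K)$. Choose a unit vector $u$ with $\rho u\in K$, and define
\[
Z=K\cap\tfrac r2B,\qquad\theta=(\rho+r)u,\qquad C=\conv\big(K\cup\pm(\rho u+Z)\cup\{\pm\theta\}\big).
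\]
Then $K\subset C\subset2K$, and $\sigma w(Z)\geq\sigma w(K\cap rB)/2\geq r^2/2$.

Every generating point $x\neq\theta$ of $C$ has $\ip xu\leq\rho+r/2$. Hence $C-\theta$ agrees with its conic hull inside $\frac r2B$. So the error $\Pi_C(\theta+\sigma G)-\theta$ either has norm at least $r/2$, or is the projection of $\sigma G$ onto this cone. The norm of that projection is at least $\sigma\ip Gv/|v|$ for every nonzero $v\in C-\theta$.

Take $v=z-ru$, where $z\in Z$ maximizes $\ip Gz$. Then $0<|v|\leq3r/2$. By~\eqref{eq:small}, with probability at least $1/4$ we have both $h_Z(G)\geq w(Z)/16$ and $\ip Gu\leq0$. On this event the error is at least $r/48$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(ii)]
Write $x=(x_1,x')\in\R\times\R^{n-1}$, and put
\[
R=n^{1/5},\qquad K=\{x:|x_1|/R+|x'|\leq1\}.
\]
Let $K\subset C\subset\lambda K$. The estimator $(Y_1,0)$ shows that $\cM(C,1)^2\leq1+\lambda^2\leq5$.

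Now take $\theta=(R,0)$ and $x=\Pi_C(\theta+G)$. Comparing $x$ with the point $(0,G'/|G'|)\in K$ gives
\[
\lambda R|G_1|+|G'||x'|\geq\ip Gx\geq|G'|-(R^2+1)/2.
\]
Since $R^2=o(\sqrt n)$, we have $|x'|\geq1-o(1)$ with probability tending to one, uniformly in $C$. As $x\in\lambda K$, this forces $|x_1|\leq(\lambda-1+o(1))R$. Hence $|x-\theta|\geq(2-\lambda-o(1))R$.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\begin{remark}[A formula for the minimax risk]
For an integer $k\geq0$, let $\delta_k(K)$ be the infimum of those $r$ for which $K\subset T+E+rB$ with $|T|\leq2^k$ and $\dim E\leq k$. This quantity combines an entropy number with a Kolmogorov width. Every nonempty compact convex set satisfies
\[
\cM(K,\sigma)\simeq\min_{k\geq0}\big(\sigma\sqrt k+\delta_k(K)\big).
\]
The lower bound on $\cM$ is~\eqref{eq:setup}, or the choice $k=0$ when $\diam K\leq\sigma$. For the upper bound, keep $P_EY$ and apply Lemma~\ref{lem:denoiser} in $E^\perp$ to $P_{E^\perp}Y$. Thus the global entropy rate of Yang and Barron~\cite{YB} is sharp for all such sets once a subspace is removed.
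\end{remark}

\begin{remark}[Limitations]
Our results concern existence. The set $C$ is described by as many as $\exp(c\,\cM(K,\sigma)^2/\sigma^2)$ points and weights, and we do not give an efficient algorithm for projecting onto it. We have not determined the best distortion in the symmetric case of Theorem~\ref{thm:main}, which lies between $2$ and $47$. We also do not know whether, for an arbitrary convex body, a single isomorphic copy can be optimal at all noise levels. Corollary~\ref{cor:all} proves this only under its two hypotheses.
\end{remark}

\end{document}
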